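\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\def\re{\mathrm{Re}}
\def\im{\mathrm{Im}}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\E{\mathbb E}
\def\PP{\mathbb P}
\def\cS{\mathcal S}
\def\cZ{\mathcal Z}
\def\cN{\mathcal N}
\def\cD{\mathcal D}

\begin{document}

\title{The GUE hypothesis and derivatives of the Riemann xi-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The GUE hypothesis asserts that the zeros of the Riemann zeta function are locally distributed like the eigenvalues of a large random Hermitian matrix. It predicts the local distribution of the zeros of $\xi^{(m)}(s)$, of $\zeta^{(m)}(s)$, and of the Jensen polynomials $J^{d,n}(X)$. Since differentiation evens out zeros, these predictions appear to be weaker than the hypothesis. We prove that each one of them is equivalent to it. Even a sufficiently accurate approximation for high derivatives of $\xi(s)$ implies the exact hypothesis for $\xi(s)$. We also prove unconditionally that, at most heights, the zeros of $\xi^{(m)}(s)$ within boundedly many mean spacings determine the nearby zeros of $\xi(s)$ to any prescribed accuracy.
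\end{abstract}

\keywords{Riemann zeta function, GUE hypothesis, Jensen polynomial, sine process}
\thanks{2020 Mathematics Subject Classification: 11M26, 11M50, 30D15, 60G55}

\maketitle

\section{Introduction and Statement of Results}

Let $\xi(s):=\frac12s(s-1)\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$ and $\Xi(z):=\xi(\frac12+iz)$. The Jensen polynomials of $\xi(s)$ are
\[
J^{d,n}(X):=\sum_{j=0}^d\binom dj\gamma(n+j)X^j,\qquad\text{where}\qquad \xi\Big(\frac12+z\Big)=\sum_{j=0}^\infty\frac{\gamma(j)}{j!}z^{2j}.
\]
By a theorem of P\'olya \cite{Polya}, the Riemann hypothesis (RH) holds exactly when all of them have only real zeros. Griffin, Ono, Rolen, and Zagier \cite{GORZ} proved that the zeros are real when $d$ is fixed and $n$ is large. Griffin, Ono, Rolen, Thorner, Tripp, and Wagner \cite{GORTTW} gave a threshold for $n$ which is exponential in $d$, and Kim and Lee \cite{KL} lowered it to $O_\epsilon(d^{1/2+\epsilon})$. See Ono \cite{Ono} for the case $n=0$.

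Increasing $n$ amounts to differentiating, and the results of \cite{GORZ} were interpreted there as a form of the GUE hypothesis in the derivative aspect. This raises the question of whether information about derivatives can be passed back to $\xi(s)$. For the location of the zeros, the question is posed in Remark (3) of \cite{GORTTW}. Repeated differentiation drives zeros toward an arithmetic progression \cite{FR,Ki}, and Farmer \cite{Farmer} has argued that information is lost in the process.

Proofs of RH have been announced very recently (see \cite{ERH} and its references). We have not examined them, and we do not use RH. It would settle the reality of the zeros of every $J^{d,n}(X)$, but the question about statistics would remain. We answer that question here.

A \emph{configuration} is a locally finite multiset in $\C$. Configurations carry the vague topology, and $Z(f)$ denotes the configuration of zeros of $f$. Throughout, $t$ is chosen uniformly from $[T,2T]$, and $\ell:=\frac{\log T}{2\pi}$. Let $\cS$ be the sine process, the determinantal point process on $\R$ with kernel $\frac{\sin\pi(x-y)}{\pi(x-y)}$. The \emph{GUE hypothesis}, which goes back to Montgomery \cite{Montgomery}, states that the configuration $\{\ell(\im(\rho)-t)\colon\xi(\rho)=0\}$ converges in law to $\cS$ as $T\to\infty$. See \cite{AR} for equivalent formulations in terms of correlations and spacings.

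The random matrix model for $\Xi(z)$ on this scale is the random entire function
\begin{equation}\label{Phi}
\Phi(z):=\lim_{R\to\infty}\prod_{x\in\cS,\ |x|\le R}\Big(1-\frac zx\Big)
\end{equation}
of Aizenman and Warzel \cite{AW} and Chhaibi, Najnudel, and Nikeghbali \cite{CNN}. For $m\geq0$, let $\cZ_T^m=\cZ_T^m(t)$ be the configuration of zeros of $z\mapsto\Xi^{(m)}(t+z/\ell)$. Assuming RH and the GUE hypothesis, Sodin \cite{Sodin} proved that $\Xi(t+z/\ell)/\Xi(t)$ converges in law to $\Phi(z)$. It follows that $\cZ_T^m$ converges in law to $Z(\Phi^{(m)})$.

Our main result is the converse. We write $\partial:=\frac{d}{dz}$ and
\[
W_\sigma f(z):=\frac1{\sqrt{2\pi}}\int_\R f(z+i\sigma v)e^{-v^2/2}\,dv.
\]

\begin{theorem}\label{Thm1}
Fix integers $m\geq1$ and $n\geq0$ and a real number $\sigma>0$. The following are equivalent, all limits being in law as $T\to\infty$.
\begin{enumerate}
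\item The GUE hypothesis holds.
\item The configuration $\cZ_T^m$ converges to $Z(\Phi^{(m)})$.
\item With $d=\lfloor(\frac{t\ell}{2\sigma})^2\rfloor$, the zeros of $z\mapsto J^{d,n}\big(-\frac{t^2}{d}(1+\frac{2z}{t\ell})\big)$ converge to $Z(W_\sigma\Phi^{(n)})$.
\item The zeros of $z\mapsto\zeta^{(m)}\big(\frac12+i(t+z/\ell)\big)$ converge to $Z((\partial-i\pi)^m\Phi)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
If $\cZ_T^m$ converges in law to $Z(\Phi^{(m)})$ for a single $m\geq1$, then Montgomery's pair correlation conjecture holds, and $100\%$ of the nontrivial zeros of $\zeta(s)$ are simple and lie on the critical line.
\end{corollary}

Results in the derivative aspect are usually approximations which improve as $m\to\infty$. Our second theorem shows that a good enough approximation already forces the exact statement for $\xi(s)$. Call two configurations \emph{$(R,\delta)$-close} if, after some points with $|z|\geq R$ are discarded from each, there is a bijection between them which moves every point by at most $\delta$.

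\begin{theorem}\label{Thm2}
Suppose that for every $C\geq1$ there is an integer $m\geq1$ with the following property: for all large $T$, the configurations $\cZ_T^m$ and $Z(\Phi^{(m)})$ can be coupled so as to be $(Cm^{10},e^{-Cm})$-close with probability at least $1-1/C$. Then the GUE hypothesis holds.
\end{theorem}

So if the GUE hypothesis fails, then for every $m$ the failure is visible among $O(m^{10})$ neighboring zeros of $\xi^{(m)}(s)$, measured to precision $e^{-O(m)}$. Our third theorem involves no conjecture and no model.

\begin{theorem}\label{Thm3}
Let $m\geq1$ and $0<\epsilon<1$. There is a $\delta>0$ such that, for all large $T$, some set $\mathcal G\subseteq[T,2T]$ of measure at least $(1-\epsilon)T$ has the following property. If $t,t'\in\mathcal G$, and if $\cZ_T^m(t)$ and $\cZ_T^m(t')$ are $(1/\delta,\delta)$-close, then $\cZ_T^0(t)$ and $\cZ_T^0(t')$ are $(1/\epsilon,\epsilon)$-close.
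\end{theorem}

\begin{remarks}~
\begin{enumerate}
\item The obstacle is the constant of integration. The functions $\cos(\pi z)+c$ have the same derivative, but their zeros may be simple, double, or nonreal. What distinguishes $\Xi(z)$ is that its size fluctuates without bound over many mean spacings. We show that a nonzero constant of integration would supply a translation-invariant unit of size, and that these fluctuations rule out such a unit.
\item We use only that $\cS$ is stationary, with intensity one and logarithmically bounded number variance. Theorems \ref{Thm1} and \ref{Thm2} hold for any such process on $\R$, if the GUE hypothesis is replaced by the convergence of $\cZ_T^0$ to that process. The full statistics of the zeros of $\xi'(s)$ therefore decide between the GUE hypothesis and any such alternative. The hope of testing alternatives with $\xi'(s)$ motivated Farmer and Gonek \cite{FG}.
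\item We do not prove the GUE hypothesis. Our arguments use compactness, and they give no explicit value of $\delta$ in Theorem \ref{Thm3}.
\item Translation-covariant functions attached to stationary point processes are studied in \cite{AW}. The question of when they can be made stationary is studied, for planar processes, by Sodin, Wennman, and Yakir \cite{SWY}. The coupling in Corollary \ref{joining} is the relatively independent joining of ergodic theory \cite{Furstenberg}.
\end{enumerate}
\end{remarks}

Section \ref{sec2} deduces Theorem \ref{Thm1} from an unconditional description of the local limits of $\Xi(z)$ (Theorem \ref{Limits}), which is established in Section \ref{sec3}. Sections \ref{sec4} and \ref{sec5} contain the proofs of Theorems \ref{Thm2} and \ref{Thm3}.

\section{Proof of Theorem \ref{Thm1}}\label{sec2}

\subsection{Conventions and preliminaries}

For an entire function $f\neq0$, put $\|f\|:=\max_{|z|\le1}|f(z)|$ and $[f]:=f/\|f\|$. Let $\cN$ be the set of real entire functions with $\|f\|=1$. Under locally uniform convergence it is a Polish space, and
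\[
\theta_xf:=[f(x+\cdot)],\qquad x\in\R,
\]
is a continuous flow on it. A random element of $\cN$ or $\cN^2$ is \emph{invariant} if every $\theta_x$ preserves its law, the action on pairs being diagonal. By Hurwitz's theorem, $Z(f)$ depends continuously on $f\neq0$. For fixed $R$ and $\delta$, being $(R,\delta)$-close is a closed condition on pairs of configurations, since only boundedly many matched points are involved along a convergent sequence.

Define the subadditive weight
\[
w(z):=\pi|\im(z)|+|z|^{3/4}.
\]
An entire function is \emph{tame} if $|f|\le Ae^{w}$ on $\C$ for some $A$. Cauchy's estimate on a circle of radius $m$ then gives
\begin{equation}\label{Cauchy}
|f^{(m)}(z)|\le Ae^{5m}e^{w(z)}.
\end{equation}
We call $f$ \emph{admissible} if it is real and tame and $\limsup_{y\to+\infty}y^{-1}\log|f(iy)|=\pi$. An entire function $H$ has \emph{type zero} if $H(z)\ll_\epsilon e^{\epsilon|z|}$ for every $\epsilon>0$.

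We let $\cD$ denote any of the operators
\[
\partial^m\quad(m\geq0),\qquad W_\sigma\partial^n,\qquad(\partial-i\pi)^m.
\]
They commute with translations. We put $\omega=0$ in the first two cases and $\omega=\pi$ in the third.

\begin{lemma}\label{unique}
If $f$ and $g$ are admissible, then $\cD f$ and $\cD g$ are tame and nonzero. If also $Z(\cD f)=Z(\cD g)$, then $f=cg+e^{i\omega z}P$ for some $c\in\C$ and some polynomial $P$. When $\cD$ is the identity, $P=0$.
\end{lemma}

\begin{proof}
Tameness follows from \eqref{Cauchy} and the subadditivity of $w$. For tame $F$, the mean value property in polar coordinates gives $\frac1{\sqrt{2\pi}}\int_\R W_\sigma F(z+\sigma v)e^{-v^2/2}dv=F(z)$. Thus $W_\sigma$ is injective on tame functions. Every tame function killed by $\cD$ therefore has the form $e^{i\omega z}P$, and no such function is admissible.

Suppose that $Z(\cD f)=Z(\cD g)$. Hadamard's theorem gives $\cD f=ce^{bz}\cD g$, and it suffices to show that $b=0$. A nonzero tame function $F$ is of Cartwright class, so $\int_\R|\log|F(x)||(1+x^2)^{-1}dx<\infty$ \cite[Lecture 16]{Levin}. Hence $\re(b)=0$. In the first two cases $\cD f$ and $\cD g$ are real, so $b=0$.

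In the third case, $e^{\pi y}\cD f(iy)=i^{-m}\frac{d^m}{dy^m}(e^{\pi y}f(iy))$. It follows that $\limsup_{y\to+\infty}y^{-1}\log|\cD f(iy)|=\pi$, since otherwise $m$ integrations would contradict the admissibility of $f$. The same holds for $g$, so $\im(b)=0$.
\end{proof}

The next theorem contains the arithmetic input. Put $f_T:=[\Xi(t+\cdot/\ell)]$. A \emph{local limit} is a limit in law of $f_T$ along a sequence $T\to\infty$.

\begin{theorem}\label{Limits}
Every sequence $T\to\infty$ has a subsequence along which $f_T$ converges in law in $\cN$. Every local limit $f$ has the following properties.
\begin{enumerate}
\item It is invariant and almost surely admissible. For each $x\in\R$, we have $f(x)\neq0$ almost surely.
\item For every $M>0$, we have $\displaystyle\lim_{R\to\infty}\PP\big(\big|\log|f(R)/f(0)|\big|\le M\big)=0$.
\item Along the sequence defining $f$, the configurations in parts (2), (3), and (4) of Theorem \ref{Thm1} converge in law to $Z(\cD f)$, for the corresponding operator $\cD$.
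\end{enumerate}
\end{theorem}

We also need the corresponding facts about the model.

\begin{lemma}\label{model}
Almost surely, the product \eqref{Phi} converges to an admissible function, which for some $A$ has at least $2r-Ar^{2/3}$ zeros in $[-r,r]$ for all $r>0$. If $g_{\cS}:=\pm[\Phi]$, with an independent uniform sign, then $g_{\cS}$ is invariant.
\end{lemma}

\begin{proof}
Let $N(v)$ be the nondecreasing counting function of $\cS$ with $N(0)=0$. It has mean $v$ and variance $O(\log(2+|v|))$. Apply Chebyshev's inequality and the Borel--Cantelli lemma at the integers. Since $N$ is monotone and $0\notin\cS$, almost surely $N(v)-v\ll|v|^{2/3}$ for all real $v$, with a random constant. This gives the count of zeros and, by partial summation, the convergence of \eqref{Phi}.

We have $\int_{-R}^R\log|1-z/v|\,dv\to\pi|\im(z)|$. For $|\im(z)|\geq1$, integration by parts therefore gives
\[
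\log|\Phi(z)|-\pi|\im(z)|=-\int_\R(N(v)-v)\,\re\Big(\frac{z}{v(v-z)}\Big)dv\ll|z|^{2/3}\log(2+|z|).
\]
Since $|\Phi(x+iy)|\le|\Phi(x+i)|$ for $|y|\le1$, the function $\Phi$ is admissible.

For $a\in\R$, replacing the range $|x|\le R$ in \eqref{Phi} by $|x-a|\le R$ affects $O(R^{2/3})$ factors, each $1+O(1/R)$. Hence $\Phi(a+z)/\Phi(a)$ is the product formed from $\cS-a$. The invariance follows from the stationarity of $\cS$.
\end{proof}

\begin{lemma}\label{ordinates}
The GUE hypothesis holds if and only if $Z(f)$ has the law of $\cS$ for every local limit $f$. In that case, $100\%$ of the zeros of $\xi(s)$ are simple and lie on the critical line.
\end{lemma}

\begin{proof}
By Theorem \ref{Limits}, the condition says that $\cZ_T^0=Z(f_T)$ converges in law to $\cS$. The GUE hypothesis says the same of the multiset $\mathcal X_T$ of real parts of $\cZ_T^0$. Let $I$ be a compact interval. The Riemann--von Mangoldt formula gives $\E\#(\mathcal X_T\cap I)\to|I|$.

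Suppose that $\mathcal X_T\to\cS$. The process $\cS$ has no multiple points, and the nonreal points of $\cZ_T^0$ come in conjugate pairs. So, with probability $1-o(1)$, all points of $\cZ_T^0$ with real part in $I$ are real and simple. Thus $\cZ_T^0\to\cS$. By Fatou's lemma, the expected number of real simple points in $I$ tends to $|I|$, which is the last assertion.

Conversely, suppose that $\cZ_T^0\to\cS$. By Fatou's lemma, the expected number of points with $\re(z)\in I$ and $|\im(z)|\le1$ is at least $|I|-o(1)$. The expected number with $\re(z)\in I$ and $|\im(z)|>1$ is then $o(1)$, and so $\mathcal X_T\to\cS$.
\end{proof}

\subsection{The constants of integration}

All three of our theorems rest on the following rigidity statement.

\begin{theorem}\label{Rigid}
Let $(f,g)$ be an invariant pair in which $f$ is a local limit and $g$ is almost surely admissible. Fix $\omega\in\{0,\pi\}$. Suppose that almost surely $f=cg+e^{i\omega z}H$ for some $c\in\C$ and some $H$ of type zero. Then $f=\pm g$ almost surely.
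\end{theorem}

\begin{proof}
Since $g$ is admissible, $e^{-i\omega z}g$ does not have type zero. Thus $c$ and $H$ are determined by $(f,g)$. They are Borel functions of the pair, because their graph is a Borel set. By uniqueness, the function attached to $(\theta_xf,\theta_xg)$ is
\begin{equation}\label{covariant}
H_x(z)=\frac{e^{i\omega x}H(x+z)}{\|f(x+\cdot)\|}.
\end{equation}

We first show that $H$ is constant. Fix $k\geq1$, and let $p$ be the probability that $H\neq0$ and $H$ has a zero in $|z|\le k$. By Jensen's formula, a nonzero function of type zero has $o(r)$ zeros in $|z|\le r$. Hence the set of $x\in[0,r]$ for which $H_x\neq0$ and $H_x$ has a zero in $|z|\le k$ has measure $o(r)$ almost surely. By invariance its expected measure is $pr$, so $p=0$ by bounded convergence. Thus $H$ vanishes either identically or nowhere. Hadamard's theorem shows that it is constant.

Now put $Y(x):=|H|/|f(x)|$. By \eqref{covariant}, this is the value of $Y(0)$ for the pair $(\theta_xf,\theta_xg)$, so its law does not depend on $x$. If $H\neq0$, then $|f(R)/f(0)|=Y(0)/Y(R)$. Therefore
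\[
\PP(H\neq0)\le\PP\big(\big|\log|f(R)/f(0)|\big|\le2M\big)+2\,\PP\big(Y(0)\neq0,\ |\log Y(0)|>M\big).
\]
Let $R\to\infty$, using Theorem \ref{Limits}(2), and then let $M\to\infty$. We find that $H=0$ almost surely. Finally, $f=cg$ with $f,g\in\cN$ forces $c=\pm1$.
\end{proof}

\begin{corollary}\label{joining}
Let $f$ be a local limit, and let $g$ be invariant and almost surely admissible. Suppose that $Z(\cD f)$ and $Z(\cD g)$ have the same law. Couple $f$ and $g$ so that these configurations coincide, and so that $f$ and $g$ are conditionally independent given the common configuration. Then $f=\pm g$ almost surely.
\end{corollary}

\begin{proof}
Let $X$ be the common configuration, and let $\mu_X$ and $\nu_X$ be the conditional laws of $f$ and $g$. Fix $x\in\R$. Since $Z(\cD\theta_xf)=Z(\cD f)-x$, the configurations $X$ and $X-x$ have the same law. By the uniqueness of conditional laws, $\theta_x$ carries $\mu_X$ to $\mu_{X-x}$ and $\nu_X$ to $\nu_{X-x}$ almost surely. The pair $(f,g)$, whose law is $\E(\mu_X\otimes\nu_X)$, is therefore invariant. Now apply Lemma \ref{unique} and Theorem \ref{Rigid}.
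\end{proof}

\subsection{Proof of Theorem \ref{Thm1}}

\begin{proof}[Proof of Theorem \ref{Thm1}]
By Theorem \ref{Limits}, each of (2), (3), and (4) says, for the appropriate $\cD$, that $Z(\cD f)$ has the law of $Z(\cD\Phi)$ for every local limit $f$. If this holds, then Corollary \ref{joining} with $g=g_{\cS}$ shows that $Z(f)$ has the law of $\cS$. Lemma \ref{ordinates} gives (1).

Conversely, assume (1), and let $f$ be a local limit. Then $Z(f)$ has the law of $\cS$. By Lemmas \ref{unique} and \ref{model}, $f$ is a constant multiple of the product \eqref{Phi} formed from $Z(f)$. So $Z(\cD f)$ has the law of $Z(\cD\Phi)$.
\end{proof}

Corollary \ref{Cor} follows from Theorem \ref{Thm1}, Lemma \ref{ordinates}, and the fact that for the zeros of $\zeta(s)$ convergence in law to $\cS$ implies convergence of the correlations \cite{AR}.

\section{Proof of Theorem \ref{Limits}}\label{sec3}

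We use the following unconditional theorem of Selberg and Tsang (see \cite[Chapter 5]{Tsang} and \cite[Theorem 1]{Selberg92}; the method is that of \cite{Selberg46}). For fixed $0<a\le\frac14$, we have
\begin{equation}\label{ST}
\int_{T/2}^{3T}\Big(\log|\zeta(\tfrac12+iv)|-\re\sum_{p\le T^a}p^{-\frac12-iv}\Big)^2dv\ll_aT.
\end{equation}
The choice of $a$ is immaterial, since changing it alters the sum by a Dirichlet polynomial of bounded mean square. In particular, for $V\geq3$ we have
\begin{equation}\label{meansquare}
\int_{-V}^V\log^2|\zeta(\tfrac12+iv)|\,dv\ll V\log\log V.
\end{equation}
Define
\[
u_T(x):=\log\bigg|\frac{\zeta(\frac12+i(t+x/\ell))}{\zeta(\frac12+it)}\bigg|,\qquad B_T:=1+\int_\R\frac{u_T(x)^2}{(1+|x|)^{5/4}}\,dx.
\]

\begin{lemma}\label{increments}
For large $T$ we have $\E B_T\ll1$. Moreover, for every $M>0$,
\[
\lim_{R\to\infty}\limsup_{T\to\infty}\PP(|u_T(R)|\le M)=0.
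\]
\end{lemma}

\begin{proof}
Let $k\geq1$ be an integer, let $a=1/(4k)$, and put
\[
P(x):=\re\sum_{p\le T^a}p^{-\frac12-it}(p^{-ix/\ell}-1).
\]
By \eqref{ST}, we have $\E(u_T(x)-P(x))^2\ll_k1$ for $|x|\le\ell$.

For distinct positive integers $r$ and $s$, we have $\E(r/s)^{it}\ll\sqrt{rs}/T$. So the first $2k$ moments of $P(x)$ change by $O_k(T^{-1/2})$ if the numbers $p^{-it}$ are replaced by independent variables uniform on the unit circle. After this replacement, $P(x)$ is a sum of independent symmetric variables bounded by $2$, with total variance
\[
V_T(x):=\sum_{p\le T^a}\frac{1-\cos(x\log p/\ell)}{p}.
\]
Its $j$-th cumulant is therefore $O_j(V_T(x))$. Mertens' estimates give $V_T(x)\ll\log(2+|x|)$ for $|x|\le\ell$. For fixed $R\geq2$, they give
\[
\lim_{T\to\infty}V_T(R)=\int_0^{2\pi aR}\frac{1-\cos v}{v}\,dv=\log R+O_k(1).
\]

We claim that $\E\int_{-X}^Xu_T(x)^2dx\ll X\log X$ for all $X\geq2$. For $X\le\ell$, this follows from the above with $k=1$. For $X>\ell$, we have $\log\log T\ll\log X$ and use \eqref{meansquare}, integrating first in $t$ if $X\le\ell T$ and first in $x$ otherwise. Summing over dyadic $X$ gives $\E B_T\ll1$.

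For the second assertion, let $\epsilon>0$, and let $G$ be a standard Gaussian variable. There is a real polynomial $q$ with $q(0)=2$ and $\E q(G)^2<\epsilon$. Indeed, the squares of the orthonormal Hermite polynomials at $0$ have sum $\sum_j\binom{2j}{j}4^{-j}=\infty$. Choose $k\geq\deg q$, and choose $\eta>0$ so that $q\geq1$ on $[-2\eta,2\eta]$. If $R$ is large and then $T$ is large, the moment computation gives
\[
\PP\big(|P(R)|\le2\eta\sqrt{\log R}\big)\le\E\,q\big(P(R)/\sqrt{\log R}\big)^2<\epsilon.
\]
By Chebyshev's inequality, we also have $\PP(|u_T(R)-P(R)|>\eta\sqrt{\log R})<\epsilon$. Hence $\PP(|u_T(R)|\le\eta\sqrt{\log R})<2\epsilon$.
\end{proof}

Put $F_T(z):=\Xi(t+z/\ell)/|\Xi(t)|$, so that $f_T=[F_T]$.

\begin{lemma}\label{growth}
There is an absolute constant $C_0$ such that for large $T$ and $|z|\le\ell$ we have
\begin{equation}\label{growthbound}
\log|F_T(z)|\le\pi|\im(z)|+C_0B_T^{1/2}(1+|z|)^{5/8}.
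\end{equation}
For $|z|\le4T\ell$, we have $\log|F_T(z)|\le C_0B_T^{1/2}(1+|z|)$.
\end{lemma}

\begin{proof}
Write $\xi=\Gamma_*\zeta_*$, where $\Gamma_*(s):=\frac12s^2\pi^{-s/2}\Gamma(\frac s2)$ and $\zeta_*(s):=\frac{s-1}{s}\zeta(s)$. In $\re(s)\geq\frac12$, the function $\zeta_*(s)$ is holomorphic and $O(|s|)$, and $|\zeta_*|=|\zeta|$ on the boundary. So $\log|\zeta_*|$ is at most the Poisson integral of $\log|\zeta(\frac12+iv)|$.

Let $z=x-iy$ with $y>0$, and let $s=\frac12+i(t+z/\ell)$. Put $K(v):=\frac{y}{\pi((v-x)^2+y^2)}$. Since $K(v)(1+|v|)^{5/4}\ll(1+|z|)^{5/4}/y$, the Cauchy--Schwarz inequality gives
\[
\log\bigg|\frac{\zeta_*(s)}{\zeta_*(\frac12+it)}\bigg|\le\int_\R Ku_T\le\Big(\int_\R Ku_T^2\Big)^{1/2}\ll B_T^{1/2}(1+|z|)^{5/8}y^{-1/2}.
\]
By Stirling's formula, for all complex $|z|\le\ell+1$ we have
\begin{equation}\label{Stirling}
\log\frac{\Gamma_*(\frac12+i(t+z/\ell))}{\Gamma_*(\frac12+it)}=i\pi z+O(|z|/\ell).
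\end{equation}
For $\im(z)\le0$ and $|z|\le4T\ell+1$, the left side is $O(|z|)$, since $\Gamma_*'/\Gamma_*\ll\log T$ in the relevant region.

These estimates bound $\log|F_T|$ in the lower half-plane, and by symmetry in the upper half-plane. The function $\log|F_T|$ is subharmonic, so we may average the bounds over a unit disk. This removes the integrable factor $|y|^{-1/2}$ and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Limits}]
By Lemmas \ref{increments} and \ref{growth} and Montel's theorem, the pairs $(F_T,B_T)$ are tight along any sequence $T\to\infty$. Pass to a subsequence along which $(F_T,B_T,t/T)$ converges in law. By Skorokhod's theorem, we may assume that it converges almost surely, with $F_T\to F$ and $B_T\to B$. Since $|F(0)|=1$, we have $f_T\to f:=[F]$. Every local limit arises in this way. It suffices to prove (3) along such subsequences.

The function $\theta_xf_T$ is obtained from $f_T$ by replacing $t$ with $t+x/\ell$. This changes its law by $o(1)$ in total variation, so $f$ is invariant. In particular $f(x)\neq0$ almost surely, since $f(0)\neq0$. By \eqref{Stirling}, we have $u_T(R)\to\log|f(R)/f(0)|$. Lemma \ref{increments}, applied with $M+1$, now gives (2).

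In the limit, \eqref{growthbound} holds for $F$ and $B$ on all of $\C$, so $f$ is tame. We also need a lower bound. Littlewood's lemma gives $\int_T^{2T}\log|\zeta(\beta+iv)|\,dv\geq-O(\log T)$ uniformly for $\frac12\le\beta\le1$ \cite[Sections 9.9 and 9.15]{Titchmarsh}. By \eqref{ST}, we have $\E\log|\zeta(\frac12+it)|=O(1)$. Together with \eqref{Stirling}, these show that
\[
\E\log|F_T(-iy)|\geq\pi y-O(1)
\]
for fixed $y\geq1$ and large $T$. The difference between the two sides of \eqref{growthbound} at $z=-iy$ is thus nonnegative, with mean $O(y^{5/8})$. By Markov's inequality,
\[
\PP\big(\log|F(iy)|<\pi y-y^{3/4}\big)\ll y^{-1/8}.
\]
The Borel--Cantelli lemma along $y=2^j$ shows that $f$ is admissible. This proves (1).

We turn to (3). Since $\cD f\neq0$ by Lemma \ref{unique}, it suffices to show that suitable constant multiples of the functions in Theorem \ref{Thm1} converge locally uniformly to $\cD F$. For $\Xi^{(m)}$ this is clear. By \eqref{Stirling}, a constant multiple of $\zeta(\frac12+i(t+z/\ell))$ converges to $e^{-i\pi z}F(z)$. The $m$-th derivative of this limit is $e^{-i\pi z}(\partial-i\pi)^mF(z)$, and the exponential factor does not affect the zeros.

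For the Jensen polynomials, put $D:=d+n$ and $\Psi(u):=\sum_j\gamma(j)u^j/j!$, so that $\Psi(-z^2)=\Xi(z)$. The coefficient of $u^D$ in $\Psi(Xu)e^u$ is $J^{D,0}(X)/D!$. We take $X=-\frac{t^2}{d}(1+\frac{2z}{t\ell})$ and apply Cauchy's formula on the circle $u=De^{i\alpha}$, with $\alpha=v/\sqrt D$. This gives
\[
\frac{J^{D,0}(X)}{|\Xi(t)|}=\frac{D!\,e^D}{2\pi D^{D+\frac12}}\int_{|v|\le\pi\sqrt D}F_T(\tau)\exp\big(D(e^{i\alpha}-1-i\alpha)\big)\,dv,
\]
where
\[
\tau:=t\ell\bigg(\Big(\frac Dd\Big)^{1/2}\Big(1+\frac{2z}{t\ell}\Big)^{1/2}e^{i\alpha/2}-1\bigg).
\]
Let $z$ be bounded. As $T\to\infty$, we have $\tau\to z+i\sigma v$ locally uniformly in $v$. Throughout the range of integration, $|\tau|\ll1+|v|$ and $|\tau|\le4T\ell$. The exponential tends to $e^{-v^2/2}$ and has modulus at most $e^{-2v^2/\pi^2}$. The factor in front tends to $1/\sqrt{2\pi}$.

By the second bound in Lemma \ref{growth} and dominated convergence, $J^{D,0}(X)/|\Xi(t)|\to W_\sigma F(z)$ locally uniformly in $z$. The $n$-th derivative of $J^{D,0}$ is $\frac{D!}{d!}J^{d,n}$, and $X$ is an affine function of $z$. Differentiating $n$ times completes the proof.
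\end{proof}

\section{Proof of Theorem \ref{Thm2}}\label{sec4}

We need a version of Lemma \ref{unique} for approximately equal zeros which loses only a constant factor per derivative. The first step is a quantitative form of Hadamard's theorem.

\begin{lemma}\label{Hadamard}
Let $A\geq1$, and let $\lambda$ be sufficiently large in terms of $A$. Let $F$ and $G$ be nonzero real entire functions with $|F|,|G|\le e^w$. Suppose that $Z(F)$ and $Z(G)$ are $(5\lambda^{10},e^{-\lambda})$-close, and that $G$ has at least $2r-Ar^{2/3}-\lambda$ zeros in $|z|\le r$ for every $r>0$. Then there are $a,b\in\R$ with $\max\{|a|,|b|\}=1$, and a holomorphic function $\eta(z)\ll_A\lambda^{-1/2}$ on $|z|\le2\lambda^2$, such that
\[
|aF(x)-b(1+\eta(x))G(x)|\le e^{-\lambda/2}e^{w(x)},\qquad x\in I:=[-\lambda^2,\lambda^2].
\]
\end{lemma}

\begin{proof}
Implied constants may depend on $A$. Put $R:=\lambda^{10}$ and $\delta:=e^{-\lambda}$. If $|F|\le\delta$ on $I$, we take $(a,b)=(1,0)$ and $\eta=0$, and similarly if $|G|\le\delta$ on $I$. So suppose that $|F(x_F)|>\delta$ and $|G(x_G)|>\delta$, where $x_F,x_G\in I$.

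Let $(p_i,q_i)$ be the matched pairs of zeros of $F$ and $G$ with at least one member in $|z|<5R$. By Jensen's formula for $G$ at $x_G$, there are $O(R)$ of them. On $|z|<5R$ we can write
\[
F=G\,\Pi\,e^h,\qquad\Pi(z):=\prod_i\frac{z-p_i}{z-q_i},
\]
with $h$ holomorphic. Let $\mathcal E$ be the union of the disks $|z-q_i|<R^{-2}$. Outside $\mathcal E$ we have $\Pi=1+O(\delta R^3)$. The radii of the disks sum to $O(1/R)$. Hence, about any center, every unit interval of radii contains the radius of a circle which misses $\mathcal E$.

Choose such a circle with center $x_G$ and radius $\rho\in[R,R+1]$, and denote averages over it by $\langle\cdot\rangle$. We have $\langle w\rangle=2\rho+O(R^{3/4})$. Jensen's formula gives
\[
\langle\log|G|\rangle\geq-\lambda+\int_1^\rho(2r-Ar^{2/3}-3\lambda^2)\frac{dr}{r}\geq2\rho-O(R^{3/4}).
\]
On the circle, $\re(h)$ is at most the positive function $w-\log|G|+1$. Hence $\langle(\re\,h)^+\rangle\ll R^{3/4}$.

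By the maximum principle, there is a point $z_1\notin\mathcal E$ with $|z_1-x_F|\le1$ and $|F(z_1)|>\delta$. There we have $\re\,h(z_1)\geq-\lambda-w(z_1)-1\geq-R^{3/4}$. The Poisson kernel of our circle at $z_1$ lies between $\frac12$ and $2$, so
\[
\tfrac12\langle(\re\,h)^-\rangle\le2\langle(\re\,h)^+\rangle-\re\,h(z_1)\ll R^{3/4}.
\]
Thus $\langle|\re\,h|\rangle\ll R^{3/4}$. The Schwarz integral formula gives $h'(z)\ll R^{-1/4}=\lambda^{-5/2}$ for $|z|\le2\lambda^2$.

Choose $x_1\in[0,1]\setminus\mathcal E$, and put
\[
c:=\frac{F(x_1)}{G(x_1)}=\Pi(x_1)e^{h(x_1)}\in\R^\times,\qquad\eta:=\frac{e^h}{c}-1,\qquad(a,b):=\frac{(1,c)}{\max\{1,|c|\}}.
\]
Then $\eta\ll\lambda^{-1/2}$ on $|z|\le2\lambda^2$. At the points of this disk outside $\mathcal E$, we have
\[
aF-b(1+\eta)G=b(1+\eta)G\,(\Pi-1)\ll\delta R^3e^w.
\]
The left side is holomorphic. For $x\in I$, the maximum principle on a circle about $x$ of radius at most $1$ which misses $\mathcal E$ gives the result.
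\end{proof}

The second step is to integrate $m$ times. We do this only at frequencies bounded away from zero, where the cost is exponential in $m$.

\begin{lemma}\label{stability}
Let $A\geq1$, and let $m_j\geq1$ and $\lambda_j$ satisfy $\lambda_j/m_j\to\infty$. Let $f_j$ and $g_j$ be admissible functions, bounded by $Ae^w$, which converge locally uniformly to $f$ and $g$. Suppose that $g_j$ has at least $2r-Ar^{2/3}$ zeros in $[-r,r]$ for all $r>0$, and that $Z(f_j^{(m_j)})$ and $Z(g_j^{(m_j)})$ are $(5\lambda_j^{10},e^{-\lambda_j})$-close. Then $af-bg$ has type zero for some real $(a,b)\neq(0,0)$.
\end{lemma}

\begin{proof}
We write $m=m_j$ and $\lambda=\lambda_j$. By \eqref{Cauchy} and Rolle's theorem, Lemma \ref{Hadamard} applies for large $j$ to $f_j^{(m)}/(Ae^{5m})$ and $g_j^{(m)}/(Ae^{5m})$. On $I=[-\lambda^2,\lambda^2]$ it gives
\begin{equation}\label{small}
\big|a_jf_j^{(m)}-b_j(1+\eta_j)g_j^{(m)}\big|\le Ae^{5m-\lambda/2}e^w.
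\end{equation}
Pass to a subsequence so that $(a_j,b_j)\to(a,b)$, and put $H:=af-bg$. This function is tame.

Write $\check\psi(x):=\frac1{2\pi}\int_\R\psi(v)e^{ivx}dv$. We say that $\psi\in C_c^\infty(\R)$ is \emph{Gevrey} if $|\psi^{(k)}|\le C_1^{k+1}k!^{5/4}$ for some $C_1$ and all $k$. Suppose that $\psi$ is Gevrey, and that $\phi$ is holomorphic and bounded by $M$ within distance $r$ of the support of $\psi$. The Cauchy and Leibniz formulas give $|(\psi\phi)^{(k)}|\le MC_2^{k+1}k!^{5/4}$. Integrating by parts $\lfloor(|x|/eC_2)^{4/5}\rfloor$ times, we obtain
\begin{equation}\label{Gevrey}
(\psi\phi)^\vee(x)\ll M\exp(-c|x|^{4/5}),\qquad x\in\R,
\end{equation}
where $c>0$ and the implied constant depend only on $\psi$ and $r$.

Fix a Gevrey function $\chi\colon\R\to[0,1]$ which equals $1$ on $[-1,1]$ and is supported in $[-2,2]$ (see \cite[Sections 1.3 and 1.4]{Hormander}). Put $\kappa_\epsilon:=\chi(\cdot/\epsilon)^\vee$. For small $\tau>0$, the function $H(z)\kappa_1(\tau z)/\kappa_1(0)$ has exponential type less than $4$, and it lies in $L^2(\R)$ by \eqref{Gevrey}. By the Paley--Wiener theorem, it is fixed by convolution with $\kappa_4$. We let $\tau\to0$. Since $|\kappa_1|\le\kappa_1(0)$ on $\R$, dominated convergence gives
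\begin{equation}\label{reproduce}
\kappa_4*H=H.
\end{equation}

Now fix $0<\epsilon<1$ and $u\in\R$. Constants may depend on $A$, $\epsilon$, and $u$. The function $\psi:=\chi(\cdot/4)-\chi(\cdot/\epsilon)$ is supported in $\epsilon\le|v|\le8$. For integers $\nu\geq0$, put $k_\nu:=(\psi(v)(iv)^{-\nu})^\vee$. Then $k_{\nu+1}'=k_\nu$, and \eqref{Gevrey} with $r=\epsilon/2$ gives, uniformly in $\nu$,
\begin{equation}\label{kernel}
k_\nu(x)\ll(2/\epsilon)^\nu\exp(-c|x|^{4/5}).
\end{equation}
Since $\lambda/m\to\infty$, it follows from \eqref{small} that
\begin{equation}\label{tested}
\int_Ik_m(u-x)\big(a_jf_j^{(m)}-b_j(1+\eta_j)g_j^{(m)}\big)(x)\,dx\ll(2/\epsilon)^me^{5m-\lambda/2}\longrightarrow0.
\end{equation}

Cauchy's estimate gives $\eta_j^{(\nu)}\ll\nu!\,\lambda^{-2\nu-1/2}$ on $I$. For $\phi\in\{1,\eta_j\}$ and $p\in\{f_j,g_j\}$, we integrate by parts $m$ times and find that
\[
\int_Ik_m(u-x)\phi(x)p^{(m)}(x)\,dx=\sum_{\nu=0}^m(-1)^\nu\binom m\nu\int_Ik_\nu(u-x)\phi^{(\nu)}(x)p(x)\,dx+o(1).
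\]
Indeed, by \eqref{Cauchy} and \eqref{kernel}, the boundary terms contribute
\[
\ll m\,(4e^5/\epsilon)^m\exp\big(\lambda^{3/2}-c(\lambda^2/2)^{4/5}\big)=o(1).
\]
For $\phi=1$, only the term $\nu=0$ appears. For $\phi=\eta_j$, the sum is
\[
\ll\lambda^{-1/2}\sum_{\nu=0}^m\Big(\frac{2m}{\epsilon\lambda^2}\Big)^\nu=o(1).
\]
So \eqref{tested} and dominated convergence give $(k_0*H)(u)=0$.

Since $k_0=\kappa_4-\kappa_\epsilon$, we conclude from \eqref{reproduce} that $H=\kappa_\epsilon*H$ on $\R$. Applying \eqref{Gevrey} with $\phi(v)=(iv)^\nu$ and $r=\epsilon$, we obtain
\[
H^{(\nu)}(0)=(\kappa_\epsilon^{(\nu)}*H)(0)\ll(3\epsilon)^\nu.
\]
Thus $H(z)\ll e^{3\epsilon|z|}$. As $\epsilon$ was arbitrary, $H$ has type zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Let $\mu$ be the law of a local limit, and let $\mu_{\cS}$ be the law of $g_{\cS}$. For $j\geq1$, let $m_j$ be the integer provided by the hypothesis with $C=j$, and put $\lambda_j:=(j/10)^{1/10}m_j$. Then $10\lambda_j^{10}=jm_j^{10}$, $\lambda_j\le jm_j$, and $\lambda_j/m_j\to\infty$.

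Fix $j$. Using conditional laws, we lift the given couplings of configurations to couplings of $f_T$ and $g_{\cS}$. These are tight along the sequence defining $\mu$, so they have a limit point, which is a coupling of $\mu$ and $\mu_{\cS}$. Closeness is a closed condition, and admissible functions have nonzero derivatives. Under the limit coupling, the zeros of the $m_j$-th derivatives are therefore $(10\lambda_j^{10},e^{-\lambda_j})$-close with probability at least $1-1/j$.

Apply $\theta_x$ to both functions, where $x$ is independent and uniform on $[0,5\lambda_j^{10}]$, and call the resulting pair $(f_j,g_j)$. Its marginals are still $\mu$ and $\mu_{\cS}$. With probability at least $1-1/j$, the configurations $Z(f_j^{(m_j)})$ and $Z(g_j^{(m_j)})$ are $(5\lambda_j^{10},e^{-\lambda_j})$-close. Moreover, any fixed translation changes the law of $(f_j,g_j)$ by $o(1)$ in total variation.

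Along a subsequence, $(f_j,g_j)$ therefore converges in law to an invariant pair $(f,g)$ with marginals $\mu$ and $\mu_{\cS}$. By Skorokhod's theorem, we may assume that it converges almost surely.

Let $\epsilon>0$. The marginals do not depend on $j$. So by Theorem \ref{Limits}(1) and Lemma \ref{model}, there is an $A$ such that, for every large $j$, the pair $(f_j,g_j)$ satisfies the conditions of Lemma \ref{stability} with probability at least $1-\epsilon$. With probability at least $1-\epsilon$ it then satisfies them for infinitely many $j$, and Lemma \ref{stability} applies along those $j$.

As $\epsilon$ was arbitrary, almost surely $af-bg$ has type zero for some $(a,b)\neq(0,0)$. Here $a\neq0$, because $g$ is admissible. Theorem \ref{Rigid} gives $f=\pm g$, so $Z(f)$ has the law of $\cS$. The GUE hypothesis follows from Lemma \ref{ordinates}.
\end{proof}

\section{Proof of Theorem \ref{Thm3}}\label{sec5}

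\begin{proof}[Proof of Theorem \ref{Thm3}]
Suppose that the theorem fails. Then there are $\delta_j\to0$ and $T_j\to\infty$ for which no suitable set $\mathcal G$ exists. We may assume that $f_{T_j}$ converges in law to a local limit $f$.

Apply Corollary \ref{joining} with $\cD=\partial^m$ and with $g$ distributed like $f$. It shows that two conditionally independent copies of $Z(f)$, given $Z(f^{(m)})$, are almost surely equal. Hence there is a Borel map $\mathcal R$ such that almost surely
\begin{equation}\label{rule}
Z(f)=\mathcal R\big(Z(f^{(m)})\big).
\end{equation}
By inner regularity, there is a compact set $\mathcal K\subset\cN$ of admissible functions satisfying \eqref{rule} with $\PP(f\in\mathcal K)>1-\epsilon$. Fix a metric on $\cN$, and let $U_\delta$ be the open $\delta$-neighborhood of $\mathcal K$. For small $\delta$, every function in $U_\delta$ has nonzero $m$-th derivative.

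We claim that some $\delta>0$ has the following property: if $g,h\in U_\delta$, and if $Z(g^{(m)})$ and $Z(h^{(m)})$ are $(1/\delta,\delta)$-close, then $Z(g)$ and $Z(h)$ are $(1/\epsilon,\epsilon)$-close. If not, take counterexamples $g_i,h_i$ with $\delta\to0$. By compactness, we may assume that they converge to $g,h\in\mathcal K$. Then $Z(g^{(m)})=Z(h^{(m)})$, so $Z(g)=Z(h)$ by \eqref{rule}. Thus $Z(g_i)$ and $Z(h_i)$ have the same limit, and they are eventually $(1/\epsilon,\epsilon)$-close. This contradiction proves the claim.

Since $U_\delta$ is open, we have $\PP(f_{T_j}\in U_\delta)>1-\epsilon$ and $\delta_j<\delta$ for large $j$. The set of $t\in[T_j,2T_j]$ with $f_{T_j}\in U_\delta$ is then a suitable set $\mathcal G$, contrary to the choice of $\delta_j$ and $T_j$.
\end{proof}

\end{document}
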